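\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{subsection}
\newcommand{\sss}{\par\medskip\noindent\refstepcounter{equation}{\bfseries(\theequation)}\ }

\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Artin approximation with parameters]{Artin approximation with
parameters and Diophantine sets over power series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a system of polynomial equations and inequations that depends on a
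power series $f$ in $n$ variables, in characteristic zero. If it is solvable
for every algebraic $f$, or for every convergent $f$, must it be solvable for
every formal $f$? For $n=1$ this follows from the Ax--Kochen--Ershov theorem.
We prove that it fails for every $n\geq 2$. In fact, for each computable
series $h\in\Q[[x_1]]$ we construct a system that is solvable precisely when
$f\neq h$. The proof rests on rigidity properties of maps from
non-archimedean analytic curves to elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Algebraic, convergent and formal solutions}
Let $k$ be a field of characteristic zero, and let $A\subsetneq A'$ be two of
the rings
$$k\langle x_1,\ldots,x_n\rangle\ \subset\ \C\{x_1,\ldots,x_n\}\ \subset\
k[[x_1,\ldots,x_n]]$$
of algebraic, convergent and formal power series in $n\geq1$ variables. The
middle ring is only considered for $k=\C$. Artin's approximation theorems
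\cite{Ar68,Ar69} imply that a system of polynomial equations and inequations
over $A$ is solvable in $A$ as soon as it is solvable in $A'$; see \cite{Ro}
for a survey. We are interested in the corresponding statement for systems
with parameters.
\begin{itemize}
\item[(P)] Let $F_1,\ldots,F_r,G\in A[T,Y]$, where $T$ and $Y$ are tuples of
variables. If the system
$$F_1(f,Y)=\cdots=F_r(f,Y)=0,\qquad G(f,Y)\neq0$$
has a solution in $A$ for every tuple $f$ in $A$, then it has a solution in
$A'$ for every tuple $f$ in $A'$.
\end{itemize}
Equivalently, universal-existential sentences pass from $A$ to $A'$. Many
arithmetic statements have this shape. For instance, if $k$ is algebraically
closed, then every form of degree $d$ in more than $d^n$ variables over
$k\langle x_1,\ldots,x_n\rangle$ has a non-trivial zero, by the Tsen--Lang
theorem \cite{La}. Property (P) would carry this over to formal power series.

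\subsection{Earlier work}
When $n=1$, the inclusion $A\subset A'$ is elementary by the theorem of
Ax--Kochen and Ershov \cite{AK,Er}, and (P) holds. For arbitrary $n$, it holds
for systems without an inequation. Indeed, solutions for the truncations of
$f$ are approximate solutions for $f$, and one applies the strong
approximation theorem \cite{PP}. Inequations cannot be eliminated in these
rings \cite{MB}. In the opposite direction, the work of Becker--Lipshitz
\cite{BL} and Delon \cite{De} shows that in several variables there is no
transfer principle for arbitrary first-order sentences.

Thus (P) is the first level of quantifier complexity that Artin's theorems do
not cover. To our knowledge it has not been decided for any $n\geq2$, although
we have not found it recorded as a conjecture. Universal-existential theories
of fields are studied in \cite{AF}.

\subsection{The main theorem}
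We decide (P) in every dimension.

\begin{theorem}\label{thm-main}
Property {\rm(P)} holds for $A\subsetneq A'$ if and only if $n=1$. The same is
true for the inclusion of their fraction fields. For $n\geq2$ there is a
counterexample with one parameter and with coefficients in
$\Z[x_1,\ldots,x_n]$.
\end{theorem}

Set $R=k[[x_1,\ldots,x_n]]$. We call a subset of $R^r$ \emph{Diophantine} if
it is the projection of the solution set of finitely many polynomial equations
and inequations over $\Z[x_1,\ldots,x_n]$. Theorem \ref{thm-main} is deduced
from the following result.

\begin{theorem}\label{thm-dioph}
Assume that $n\geq2$.
\begin{enumerate}
\item Let $\mathcal{E}$ be a recursively enumerable subset of
$\Q[x_1]^r\times\N$. Then the set of $f\in R^r$ such that
$f(x_1,0,\ldots,0)\equiv g \bmod x_1^M$ for some $(g,M)\in\mathcal{E}$ is
Diophantine.
\item If $h\in\Q[[x_1]]$ has a computable sequence of coefficients, then
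$\{(f_1,f_2)\in R^2\,|\,f_1\neq hf_2\}$ is Diophantine. In particular,
$R\smallsetminus\{h\}$ is Diophantine.
\end{enumerate}
\end{theorem}

\subsection{The role of elliptic curves}
The difficulty in Theorem \ref{thm-dioph} is that one finite system must
control an unbounded number of coefficients. We use a system of quadrics whose
solutions define maps from a double cover of a non-archimedean disc to an
elliptic curve. If the target is a Tate curve, such a map can wind many times
around the skeleton. This allows us to express that a series is non-zero on the
$x_1$-axis, and to measure its order there. If the target has good reduction,
the map is very close to an endomorphism. Its zeros are then known to high
precision, and we encode polynomials by subsets of these zeros.

The use of twisted elliptic curves to define the integers is due to Denef
\cite{Den}. Our encoding is modelled on Demeyer's approximation of power
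series by products of cyclotomic polynomials \cite{Dem}, with division
polynomials in their place.

\subsection{Further questions}
Our arguments require characteristic zero, and we make no claim in positive or
mixed characteristic. Theorem \ref{thm-main} excludes a general transfer
principle, but it does not decide whether a particular statement, such as the
Tsen--Lang theorem, extends to formal power series.

\subsection{Structure of the paper}
Section \ref{sec-prelim} recalls the analytic geometry of Legendre curves and
introduces the basic system. In Section \ref{sec-int} we use it to define
non-vanishing and the integers, and in Section \ref{sec-ord} the order
function. Section \ref{sec-div} contains an approximation result for division
polynomials. The two theorems are proved in Section \ref{sec-proof}.

\subsection{Notation}
\sss From now on $n\geq2$. We write $x=x_1$ and $y=x_2$, and we consider the
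ideals
$$\n=(x_3,\ldots,x_n),\qquad \p=(y)+\n,\qquad \m=(x)+\p$$
of $R$. The images of $f\in R$ in $R/\p=k[[x]]$ and in $R/\m=k$ are denoted by
$\bar f$ and $f(0)$. We set $K=k((x))$, with valuation $\ord$, and we let
$\Omega$ be a completed algebraic closure of $K$. The symbol $O(\rho)$ stands
for an element of $\Omega$ of absolute value at most $\rho$, and $O(x^i)$
means $O(|x|^i)$. Analytic spaces are Berkovich spaces over $\Omega$.

\sss Diophantine sets are stable under projections, finite intersections and
finite unions. For unions, note that ``$F=0\neq G$ or $F'=0\neq G'$'' is
equivalent to the solvability of $tF=t'F'=0\neq tG+t'G'$. One inequation always
suffices. Divisibility, invertibility and membership in an ideal with given
generators are Diophantine conditions.

\section{Maps to Legendre curves}\label{sec-prelim}

\subsection{Power series as analytic functions}
\sss\label{sss-disc} An element $f$ of $k[[x,y]]$ defines an analytic function
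on the open disc $D=\{|y|<1\}$, and $f(y)=\bar f+O(|y|)$. Every divisor of $x$
in $k[[x,y]]$ is the square of an invertible analytic function on $D$. By
Weierstrass preparation, a non-zero $f$ is the product of a unit, a power $x^i$
and a polynomial $\prod(y-y_l)$, where the $y_l$ are the zeros of $f$ in $D$.
In particular,
$$\ord\bar f=i+\sum_l\ord y_l,\qquad\text{with }\ord y_l>0.$$

\subsection{Legendre curves}
For $\lambda\in\Omega\smallsetminus\{0,1\}$, let $E_\lambda$ be the elliptic
curve $Y^2=X(X-1)(X-\lambda)$. The following facts can be found in
\cite[Ch.~4]{Be}, \cite[Ch.~V]{Si} and \cite[Ch.~XXII]{WW}.

\sss\label{sss-tate} Let $0\neq\lambda\in xk[[x]]$. There is a unique
$q\in xk[[x]]$ such that $\lambda=\Lambda(q)$, where
$$\Lambda(q)=16\,q\,C(q)^2,\qquad
C(q)=\prod_{i\geq1}\Big(\frac{1+q^{2i}}{1+q^{2i-1}}\Big)^4.$$
Tate uniformization identifies $E_\lambda^{\an}$ with
$\mathbb{G}_m^{\an}/q^{2\Z}$ in such a way that $X$ becomes Jacobi's function
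$\mathrm{sn}^{-2}$:
$$X_\lambda(u)=C(q)\,\frac{-4u}{(1-u)^2}\prod_{i\geq1}
\left(\frac{(1-q^{2i-1}u)(1-q^{2i-1}/u)}{(1-q^{2i}u)(1-q^{2i}/u)}\right)^2.$$
Its values at $u=1,-1,q,-q$ are $\infty,1,0,\lambda$. We have
$|X_\lambda(u)|\geq1$ if $|u|=1$, and $|X_\lambda(u)|\leq|q|$ if $|u|=|q|$. For
$|q|<|u|<1$,
\begin{equation}\label{eq-tate}
X_\lambda(u)=-4u\,\big(1+O(\max\{|u|,|q/u|\})\big).
\end{equation}
The uniformization is a topological covering and open annuli are contractible.
Hence every morphism from an open annulus to $E_\lambda^{\an}$ lifts to
$\mathbb{G}_m^{\an}$.

\sss\label{sss-isog} For odd $j>0$ we put
$\varepsilon_j(\lambda)=\Lambda(q^j)$. Thus
$$\varepsilon_j(\lambda)=16(\lambda/16)^j\,(1+O(|\lambda|)).$$
The identity of $\mathbb{G}_m$ induces an isogeny
$E_{\varepsilon_j(\lambda)}\to E_\lambda$ of degree $j$. On $X$-coordinates it
is given by a rational function $\varphi_j$ over $K$ that sends
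$1,0,\varepsilon_j(\lambda)$ to $1,0,\lambda$.

\sss\label{sss-good} We will also use $E=E_3$. Its $j$-invariant
$2^6 7^3/9$ is not an integer, so that $\mathrm{End}(E)=\Z$ over every field of
characteristic zero. The curve $E$ has good reduction over $\Omega$. There is a
point $\xi$ of $E^{\an}$ whose reduced residue field is the function field of
the reduction, and $E^{\an}\smallsetminus\{\xi\}$ is the disjoint union of the
open residue discs. By L\"uroth's theorem, a morphism cannot map a point of a
disc to $\xi$. The formal logarithm identifies the residue disc of the origin
with the additive group $D$.

\sss\label{sss-Dj} Let $T_0=(0,0)\in E[2]$, so that $X(T_0+Q)=3/X(Q)$. For odd
$j>0$ we set
$$D_j(s)=\prod_{Q\in(E[j]\smallsetminus0)/\pm1}\big(1-sX(Q)/3\big)\ \in\Q[s].$$
This polynomial has $(j^2-1)/2$ distinct roots. They are the non-zero values of
$X$ on $[j]^{-1}(T_0)$. If $i$ divides $j$ then $D_i$ divides $D_j$, and if $i$
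and $j$ are coprime then so are $D_i$ and $D_j$.

\subsection{A system of quadrics}
\sss Fix $\lambda\in\Z[x]\smallsetminus\{0,1\}$. For $B,\varepsilon\in R$ we
denote by $\Sigma_\lambda(B,\varepsilon)$ the system
\begin{align*}
b&=c_0\,B\,u_0^2, & a-b&=c_1\,(y-B)\,u_1^2,\\
a&=c_2\,y\,u_2^2, & a-\lambda b&=c_3\,(y-\varepsilon B)\,u_3^2
\end{align*}
in the unknowns $a,b,c_i,u_i\in R$, together with the conditions that $b\neq0$
and that each $c_i$ divides $x$.

\begin{lemma}\label{lemm-exist}
Let $B,\varepsilon\in k[[x]]$ with $B\neq0$ and $\varepsilon\neq0,1$. Suppose
that an isogeny $E_\varepsilon\to E_\lambda$ of odd degree is given on
$X$-coordinates by $\varphi\in K(s)$, and that $\varphi$ sends
$1,0,\varepsilon$ to $1,0,\lambda$. Then $\Sigma_\lambda(B,\varepsilon)$ has a
solution in $k[[x]][y]$ such that $a$ and $b$ are coprime in $K[y]$ and
$a/b=\varphi(y/B)$. For the endomorphism $[j]$ of $E$ we can take
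$u_2=B^{(j^2-1)/2}D_j(y/B)$.
\end{lemma}
\begin{proof}
Let $2N+1$ be the degree, and write $\varphi=\alpha/\beta$ in lowest terms. The
isogeny is \'etale and bijective on $2$-torsion. Therefore
$$\beta=c_0p_0^2,\quad\alpha-\beta=c_1(s-1)p_1^2,\quad\alpha=c_2sp_2^2,\quad
\alpha-\lambda\beta=c_3(s-\varepsilon)p_3^2,$$
where the $p_i\in K[s]$ have degree $N$ and $c_i\in K^\times$. Rescaling $p_i$,
we may assume that $\ord c_i\in\{0,1\}$. We take $u_i=x^LB^Np_i(y/B)$, with $L$
large enough to clear denominators. For $[j]$, everything is defined over $\Q$,
and we can take $L=0$ and $p_2=D_j$.
\end{proof}

\begin{lemma}\label{lemm-parity}
Let $v$ be a valuation on a field containing $a,b,\lambda$, with $b\neq0$ and
$v(\lambda)=v(1-\lambda)=0$. Then at least three of the elements $b$, $a-b$,
$a$, $a-\lambda b$ have valuation $\min\{v(a),v(b)\}$.
\end{lemma}
\begin{proof}
Any two of them generate the same module over the valuation ring as $a$ and
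$b$.
\end{proof}

\section{Non-vanishing and integers}\label{sec-int}

\subsection{Non-vanishing on the $x$-axis}
\begin{prop}\label{prop-nv}
The set $\{w\in R\,|\,\bar w\neq0\}$ is Diophantine.
\end{prop}
\begin{proof}
Let $S$ be the Diophantine set of all $\varepsilon\in xR$ such that
$\Sigma_x(1,\varepsilon)$ is solvable. We claim that $S$ is disjoint from $\p$.
Suppose that $\varepsilon\in S\cap\p$, and let $v$ be the $\p$-adic valuation
on $R$. Then $v(y-\varepsilon)=v(y)=1$, whereas $v(c_i)=v(y-1)=0$. Hence $v(b)$
and $v(a-b)$ are even or infinite, and $v(a)$ and $v(a-xb)$ are odd or
infinite. This contradicts Lemma \ref{lemm-parity}.

By \eqref{sss-isog} and Lemma \ref{lemm-exist}, the set $S$ contains the series
$\varepsilon_j(x)$, of order $j$, for every odd $j>0$. Thus $\bar w\neq0$ if
and only if $S$ meets $wR+\p$.
\end{proof}

\subsection{Rigidity in the case of good reduction}
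\begin{prop}\label{prop-rigid}
Assume that $n=2$. Let $w\in xR$ with $\bar w\neq0$, and set $\theta=|\bar w|$.
For every solution of $\Sigma_3(w^2,3)$ with $\bar b\neq0$, there is an odd
integer $j>0$ with the following properties.
\begin{enumerate}
\item We have $\bar c_2\bar u_2^2/(\bar c_0\bar u_0^2)=j^2+O(\theta)$.
\item For every root $r$ of $D_j$, the function $u_2$ has a zero in $D$ of the
form $y_r=\bar w^2r\,(1+O(\theta))$.
\end{enumerate}
\end{prop}
\begin{proof}
On the disc $|y|<\theta$ we have $|w/\bar w-1|\leq|y|/\theta<1$. It follows
that $s=y/w^2$ maps this disc isomorphically onto $\Delta=\{|s|<1/\theta\}$,
and that
\begin{equation}\label{eq-ys}
y=\bar w^2s\,(1+O(\theta))\qquad\text{for }|s|\leq1.
\end{equation}
We view $\varphi=a/b$ as a meromorphic function on $\Delta$. At $s=0$, the
order of $a$ is odd or infinite, and the orders of $b$, $a-b$, $a-3b$ are even
or infinite. Lemma \ref{lemm-parity} gives $\varphi(0)=0$. In the same way
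$\varphi(1)=1$ and $\varphi(3)=3$.

Let $Z\subset E^{\an}$ be the connected open subset where $|X|<1/\theta$. We
write its equation as $W^2=s(s-1)(s-3)$, with $s\in\Delta$. The system shows
that $\varphi(\varphi-1)(\varphi-3)=W^2g^2$ for some meromorphic function $g$
on $\Delta$. We obtain a morphism
$$\Phi=(\varphi,Wg)\colon Z\to E^{\an}$$
that commutes with $[-1]$ and fixes the three points of order two.

The reduction of $\Phi$ at $\xi$ is a morphism from the reduction of $E$ to
itself that commutes with $[-1]$. It is therefore of the form $[j]+T$, with
$j\in\Z$ and $2T=0$. The morphism $\eta=\Phi-[j]-T$ sends $\xi$ into the
residue disc of the origin. Every other point of $Z$ lies in a residue disc, so
that $\eta$ omits the value $\xi$, by \eqref{sss-good}. Since $Z$ is connected,
$\eta(Z)$ is contained in the residue disc of the origin.

The formal logarithm of $\eta$ is an odd analytic function on $Z$ bounded by
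$1$. Write it as $W\cdot e(s)$, with $e$ analytic on $\Delta$. For
$1<\rho<1/\theta$ we have $|W|=\rho^{3/2}$ on the circle $|s|=\rho$. Letting
$\rho$ tend to $1/\theta$ and using the maximum principle, we find
\begin{equation}\label{eq-eta}
|\log\eta|\leq\theta^{3/2}\qquad\text{for }|s|\leq1.
\end{equation}
Moreover, $\eta$ vanishes at the points of order two. These points are thus
fixed by $[j]+T$, so that $T=0$ and $j$ is odd. Changing the sign of $g$, we
may assume that $j>0$.

Let $P$ be a point with $[j]P=T_0$. Parametrize its residue disc by $P+\tau$,
with $\tau\in D$. On this disc we have
$$\Phi(P+\tau)=T_0+\big(j\tau+\log\eta(P+\tau)\big).$$
By \eqref{eq-eta} and Hensel's lemma, $\Phi$ takes the value $T_0$ at some
$\tau=O(\theta)$. Hence $\varphi$ has a zero of the form $r+O(\theta)$ for
every root $r$ of $D_j$. Together with \eqref{eq-ys}, this proves (2).

For $P=T_0$, the derivative of $\Phi$ at $\tau=0$ is $j+O(\theta)$. Since $X$
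has a double zero at $T_0$, the value of $\varphi/s$ at $s=0$ is
$j^2+O(\theta)$. This proves (1).
\end{proof}

\subsection{Defining the integers}
\begin{prop}\label{prop-int}
The set of pairs $(f,w)\in R\times xR$ such that $\bar w\neq0$ and
$f\in\Z+wR+\p$ is Diophantine.
\end{prop}
\begin{proof}
Consider the following condition on $t\in R$: the system $\Sigma_3(w^2,3)$ has
a solution with $\bar b\neq0$ and
\begin{equation}\label{eq-t}
c_0u_0^2\,t\equiv c_2u_2^2 \mod\p.
\end{equation}
It is Diophantine by Proposition \ref{prop-nv}. Reducing modulo $\n$ and
applying Proposition \ref{prop-rigid}, we see that it forces $t$ to be
congruent to an odd square modulo $wR+\p$. Conversely, if $w\in k[[x]]$, then
every odd square satisfies the condition, by Lemma \ref{lemm-exist}.

Now introduce an additional unknown $w'\in xR$ with $w'\equiv w$ modulo $\p$.
Require that $8f\equiv t-t'$ modulo $wR+\p$, for two elements $t,t'$ that
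satisfy the above condition for $w'$. This defines our set, because we can take
$w'=\bar w$, and the differences of odd squares are precisely the multiples of
$8$.
\end{proof}

\sss\label{sss-dprm} Taking $w=x$, we see that $\Z+\m$ is Diophantine. The
Davis--Putnam--Robinson--Matiyasevich theorem \cite{Da} states that every
recursively enumerable subset of $\Z^r$ is the projection of the set of integer
zeros of a polynomial over $\Z$. We can impose such an equation modulo $\m$ on
elements of $\Z+\m$. Consequently, for every recursively enumerable
$S\subset\Q^r$, the set $\{f\in R^r\,|\,f(0)\in S\}$ is Diophantine.

\section{The order function}\label{sec-ord}

\subsection{Winding around a Tate curve}
\sss We define a homomorphism $\delta\colon K^\times\to k$ by writing
$$f=c\,x^{\ord f}\,(1+\delta(f)x+\cdots),\qquad c\in k^\times.$$
Let $\p'=(y-x^2)+\n$, and let $\lambda$ be one of
$$\lambda_0=x^4,\qquad\lambda_1=x^4(1+x).$$
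We denote by $S_\lambda$ the set of all $\varepsilon\in x^4R$ such that
$\Sigma_\lambda(1,\varepsilon)$ has a solution with
$$b\notin\p'\qquad\text{and}\qquad a\in x^2b+x^4bR+\p'.$$
This set is Diophantine, by Proposition \ref{prop-nv} with the coordinate $y$
replaced by $y-x^2$.

\begin{lemma}\label{lemm-wind}
The set $S_\lambda$ contains $\varepsilon_j(\lambda)$ for every odd $j>0$. If
$\varepsilon\in S_\lambda$, then $\bar\varepsilon\neq0$, and there is a
non-zero integer $m$ such that
$$4\,\delta(\bar\varepsilon)=\delta(\lambda)\,(\ord\bar\varepsilon-2+2/m).$$
\end{lemma}
\begin{proof}
Formula \eqref{eq-tate}, applied to $\varepsilon_j(\lambda)$ and to $\lambda$,
gives $\varphi_j(x^2)=x^2(1+O(x^2))$. The first assertion now follows from
Lemma \ref{lemm-exist}.

Let $\varepsilon\in S_\lambda$. The parity argument in the proof of Proposition
\ref{prop-nv} shows that $\bar\varepsilon\neq0$. Reducing modulo $\n$, we may
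assume that $n=2$. Up to a unit, $y-\varepsilon$ equals $y-4\alpha$, where
$4\alpha=\bar\varepsilon\,(1+O(x^4))$. We map the annulus
$\mathcal{A}=\{|\alpha|^2<|z|<1\}$ to $D$ by
$$y=z(1+\alpha/z)^2,\qquad\text{so that}\qquad y-4\alpha=z(1-\alpha/z)^2.$$
Set $\varphi=a/b$. Since $y(y-4\alpha)$ becomes a square on $\mathcal{A}$, the
same is true for $\varphi(\varphi-1)(\varphi-\lambda)$. Hence $\varphi$ lifts
to a morphism $\mathcal{A}\to E_\lambda^{\an}$. By \eqref{sss-tate}, there is
an invertible function $u$ on $\mathcal{A}$ with
$$X_\lambda(u(z))=\varphi(y(z)).$$
We can write $u=cz^m(1+\sum_{i\neq0}g_iz^i)$, where $m\in\Z$ and where
$|g_i|\leq1$ and $|g_{-i}|\leq|\alpha|^{2i}$ for $i>0$. In particular,
\begin{equation}\label{eq-u}
u(z)=cz^m(1+O(x^2))\qquad\text{for }|\alpha|\leq|z|\leq|x|^2.
\end{equation}

We evaluate $u$ at two points. Since $|\alpha|\leq|x|^4$, there is a point
$z_1=x^2(1+O(x^2))$ with $y(z_1)=x^2$. By the definition of $S_\lambda$ we have
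$\varphi(x^2)=x^2(1+O(x^2))$. After replacing $u$ by $q^{2i}u^{\pm1}$ for a
suitable $i$ and a suitable sign, we deduce from \eqref{sss-tate} that
$$u(z_1)=-\tfrac14x^2\,(1+O(x^2)).$$
Next, $\varphi$ has odd order at $y=0$, so that $\varphi(0)\in\{0,\infty\}$.
This means that $u(-\alpha)=q^l$ for some $l\in\Z$. Comparing the two values by
means of \eqref{eq-u}, we obtain
$$-4x^{-2}q^l=\big(-\bar\varepsilon/4x^2\big)^m\,(1+O(x^2)).$$
Applying $\ord$ and $\delta$ yields
$$4l-2=m(\ord\bar\varepsilon-2)\qquad\text{and}\qquad
l\,\delta(\lambda)=m\,\delta(\bar\varepsilon).$$
The first equality shows that $m\neq0$. Eliminating $l$ gives the result.
\end{proof}

\subsection{Orders as constant terms}
\begin{prop}\label{prop-ord}
The set of pairs $(w,\ell)\in R^2$ such that $\bar w\neq0$ and
$\ell(0)=\ord\bar w$ is Diophantine.
\end{prop}
\begin{proof}
We require that $\ell(0)\in\N$, and that there exist
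$\varepsilon\in S_{\lambda_0}$, $\varepsilon'\in S_{\lambda_1}$ and
$v\in R^\times$ such that
$$\bar\varepsilon=\bar v\,x^4\bar w^{16}\qquad\text{and}\qquad
\bar\varepsilon'\equiv\bar\varepsilon\,\big(1+(4\bar\ell+1)x\big)
\mod x^2\bar\varepsilon.$$
If $\ell(0)=\ord\bar w$, these conditions are satisfied by
$\varepsilon_j(\lambda_0)$ and $\varepsilon_j(\lambda_1)$ with
$j=4\ell(0)+1$.

Conversely, assume that they hold. Then $\bar w\neq0$, and $\bar\varepsilon$
and $\bar\varepsilon'$ have the same order $e=16\ord\bar w+4$. Lemma
\ref{lemm-wind} for $\lambda_0$ gives $\delta(\bar\varepsilon)=0$, and hence
$\delta(\bar\varepsilon')=4\ell(0)+1$. The same lemma for $\lambda_1$ now gives
$e-4\leq16\ell(0)+4\leq e$. Since $\ell(0)$ is an integer, it equals
$\ord\bar w$.
\end{proof}

\section{Approximation by division polynomials}\label{sec-div}

\subsection{Signed power sums}
The next lemma is a variant of the classical differencing argument for signed
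sums of powers.

\begin{lemma}\label{lemm-lattice}
For every $r\geq1$, there is a subgroup of finite index in $\Z^{r+1}$ whose
elements are all of the form
$$\sum_{j\in J}e_j\,(1,j,\ldots,j^r),$$
where $e_j=\pm1$ and $J$ is a finite set of pairwise coprime odd positive
integers.
\end{lemma}
\begin{proof}
Put $H=(2^r)!$. Let $\Gamma$ be the set of vectors that, for every positive
integer $A$ prime to $H$, admit such an expression with all $j\in J$ prime to
$AH$. This is a subgroup of $\Z^{r+1}$. We number the coordinates from $0$ to
$r$, and we let $V_m$ be the subgroup on which the coordinates of index less
than $m$ vanish. We show by descending induction that $\Gamma\cap V_m$ has
finite index in $V_m$. For $m=r+1$ there is nothing to prove.

Let $m\leq r$, and let $I$ be the index of $\Gamma\cap V_{m+1}$ in $V_{m+1}$.
Apply the difference operators with steps $H,2H,\ldots,2^{m-1}H$ to
$(1,t,\ldots,t^r)$. The result $v(t)$ is a signed sum over the set
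$$J_t=\{t+iH\,|\,0\leq i<2^m\}.$$
It lies in $V_m$, and its $m$-th coordinate is a non-zero integer $d$ that does
not depend on $t$. If $t\equiv1$ modulo $H$, then the elements of $J_t$ are
pairwise coprime and prime to $H$. The prime factors of $A$ exceed $2^r$, so we
can also arrange that these elements are prime to $A$.

We can therefore choose infinitely many values of $t$ such that the elements of
all the sets $J_t$ are pairwise coprime and prime to $AH$. Among them there are
$I$ values for which the vectors $v(t)$ are congruent modulo
$\Gamma\cap V_{m+1}$. The sum of these $I$ vectors differs from $Id$ times the
$m$-th basis vector by an element of $\Gamma$. We subtract this element, using
integers prime to $A$ and to all those used before. It follows that $Id$ times
the $m$-th basis vector belongs to $\Gamma$.
\end{proof}

\subsection{Prescribing a Taylor expansion}
\begin{prop}\label{prop-taylor}
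Let $g\in\Q[x]$ and $M\geq2$. There are an odd integer $j>0$, an integer
$d>0$, and divisors $\Psi_1,\Psi_2$ of $D_j$ in $\Q[s]$, of equal degree and
with constant term $1$, such that
$$\Psi_1(x/d)/\Psi_2(x/d)\equiv1+x^2g\mod x^M.$$
\end{prop}
\begin{proof}
Let $\wp$ and $\sigma$ be the Weierstrass functions with invariants
$g_2=28/3$ and $g_3=80/27$. Then $X(z)=\wp(z)+4/3$ uniformizes the
$X$-coordinate on $E(\C)$. We have
$$L(z):=\log(\sigma(z)/z)=\sum_{m\geq2}\gamma_mz^{2m},\qquad\gamma_m\in\Q.$$
Since $g_2$ and $g_3$ are positive, the usual recursion shows that the
coefficient of $z^{2m-2}$ in $\wp$ is positive for every $m\geq2$. Thus none of
the $\gamma_m$ vanishes.

Put $s=3/X(z)$, so that $\Q[[s]]=\Q[[z^2]]$. For odd $i$, the classical
identity
$$\frac{\sigma(iz)}{\sigma(z)^{i^2}}=
i\prod_{Q\in(E[i]\smallsetminus0)/\pm1}\big(X(z)-X(Q)\big)$$
gives
$$\log D_i(s)=L(iz)-i^2L(z)-\frac{i^2-1}{2}\log\big(z^2X(z)\big).$$
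Let $J$ and $(e_i)_{i\in J}$ be as in Lemma \ref{lemm-lattice}, and assume that
$\sum e_i=\sum e_ii^2=0$. Let $\Psi_1$ and $\Psi_2$ be the products of the
$D_i$ with $e_i=1$ and $e_i=-1$, respectively. They have the same degree, and
they divide $D_j$ for $j=\prod_{i\in J}i$. Moreover,
$$\log(\Psi_1/\Psi_2)=\sum_{m\geq2}\gamma_m\Big(\sum_{i\in J}e_i\,i^{2m}\Big)z^{2m}.$$
On the other hand,
$$\log\big(1+(ds)^2g(ds)\big)=\sum_{m\geq2}\beta_m(d)\,z^{2m},$$
where each $\beta_m$ is a polynomial over $\Q$ without constant term. For a
sufficiently divisible $d$, the numbers $\beta_m(d)/\gamma_m$ with $2\leq m<M$
are multiples of any prescribed positive integer. By Lemma \ref{lemm-lattice}
with $r=2M$, we can then choose $J$ and the signs $e_i$ so that the two
logarithms agree modulo $z^{2M}$, that is, modulo $s^M$.
\end{proof}

\section{Proofs of the main results}\label{sec-proof}

\subsection{Congruences of unbounded precision}
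\begin{prop}\label{prop-val}
Let $e\mapsto(g_e,M_e)$ be a computable map from $\N$ to $\Q[x]\times\N$. Then
the set of pairs $(f,\ell)\in R^2$ such that $e=\ell(0)$ lies in $\N$ and
$\bar f\equiv g_e\bmod x^{M_e}$ is Diophantine.
\end{prop}
\begin{proof}
Let $\mathcal{F}_j$ be the finite set of quotients $\Psi_1/\Psi_2$, where
$\Psi_1$ and $\Psi_2$ are divisors of $D_j$ in $\overline{\Q}[s]$ with constant
term $1$. A \emph{code} is a tuple $(e,M,j,d,c,\rho)\in\N^5\times\Q$ with the
following properties.
\begin{itemize}
\item We have $M=M_e+2$, the integer $j$ is odd, and $d>0$.
\item We have $D_j(c)\neq0$, and evaluation at $c$ is injective on
$\mathcal{F}_j$.
\item There are $\Psi_1,\Psi_2$ as in Proposition \ref{prop-taylor} for
$(g_e,M,j,d)$ such that $\Psi=\Psi_1/\Psi_2$ satisfies $\Psi(c)=\rho$.
\end{itemize}
The set of codes is decidable, and every $e$ occurs in a code by Proposition
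\ref{prop-taylor}.

We require the existence of six elements of $R$, the first one being $\ell$,
whose constant terms form a code. Denote the last three by $\tilde d$,
$\tilde c$ and $\tilde\rho$. We further require the existence of elements of
$R$ that satisfy the following conditions.
\begin{enumerate}
\item[(a)] We have $w\in xR$ and $\ord\bar w=M$, and $\tilde d\in\Z+wR+\p$.
\item[(b)] The elements $a,b,c_i,u_i$ solve $\Sigma_3(w^2,3)$ with
$\bar b\neq0$, and \eqref{eq-t} holds for some $t$ with $t(0)=j^2$.
\item[(c)] We have $\ord\bar u_2=M(j^2-1)$.
\item[(d)] The elements $f_1$ and $f_2$ divide $u_2$, and $\bar f_1=\bar f_2$.
\item[(e)] We have $f_1\equiv\tilde\rho f_2$ modulo $(y-\tilde cw^2)+\n$.
\item[(f)] We have $f_1\equiv f'f_2$ modulo $(\tilde dy-xw^2)+\n$, where
$f'\equiv1+x^2f$ modulo $wR+\p$.
\end{enumerate}
These requirements are Diophantine, by \eqref{sss-dprm} and Propositions
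\ref{prop-nv}, \ref{prop-int} and \ref{prop-ord}.

Suppose first that $\bar f\equiv g_e\bmod x^{M_e}$. Choose a code for $e$, and
take $\tilde d,\tilde c,\tilde\rho$ constant. Take $w=x^M$, and the solution
attached to $[j]$ in Lemma \ref{lemm-exist}. Finally, put
$$f_i=w^{2\deg\Psi_i}\,\Psi_i(y/w^2)\qquad\text{and}\qquad f'=\Psi(x/d).$$
Then (a)--(f) hold.

Conversely, assume that (a)--(f) hold. We reduce modulo $\n$, and we put
$\theta=|x|^M$. By (b), the integer in Proposition \ref{prop-rigid} is $j$. The
$(j^2-1)/2$ zeros $y_r$ of $u_2$ provided by that proposition are distinct, and
each has valuation $2M$. By (c) and \eqref{sss-disc}, the series $u_2$ is
therefore a unit times $\prod_r(y-y_r)$. It follows from (d) that
$$\frac{f_1}{f_2}=U(y)\,\frac{\prod_{r\in I_1}(1-y/y_r)}{\prod_{r\in I_2}(1-y/y_r)},$$
where $I_1$ and $I_2$ are sets of roots of $D_j$, and $U(y)=1+O(|y|)$. Let
$\Psi'\in\mathcal{F}_j$ be the function obtained by omitting $U$ and replacing
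each $y/y_r$ by $s/r$.

We use the coordinate $s=y/w^2$ from the proof of Proposition \ref{prop-rigid}.
Consider a point where $|s|\leq1$ and where the residue of $s$ is not a root of
$D_j$. There $f_2$ does not vanish, and \eqref{eq-ys} gives
$$f_1/f_2=\Psi'(s)+O(\theta).$$
Moreover, every $v\in k[[x,y]]$ takes the value $\bar v+O(\theta)$ at such a
point. In particular, the equations $s=\tilde c$ and $s=x/\tilde d$ have
solutions $s=\bar{\tilde c}+O(\theta)$ and $s=x/d+O(\theta)$, respectively; for
the second one we use (a).

Evaluating (e) at the first solution and taking residues, we find
$\Psi'(c)=\rho$. Hence $\Psi'=\Psi$, by the definition of a code. Evaluating
(f) at the second solution, we find
$$1+x^2\bar f\equiv\Psi(x/d)\equiv1+x^2g_e\mod x^M,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dioph}]
(1) We may assume that $\mathcal{E}$ is non-empty. Choose a computable
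enumeration of $\mathcal{E}$, and apply Proposition \ref{prop-val} to each
coordinate of $f$, with the same $\ell$.

(2) By (1), the set of pairs $(g,p)\in R^2$ such that $\bar g\equiv h$ and
$\bar p\equiv x^M$ modulo $x^{M+1}$, for some $M$, is Diophantine. We have
$\bar f_1\neq h\bar f_2$ if and only if $p\in(f_1-gf_2)+\p$ for one of these
pairs. This gives an existential formula for the condition
$f_1-hf_2\notin\p$.

For all $t_2,\ldots,t_n\in R$, there is an automorphism of $R$ that fixes
$k[[x]]$ and sends $x_i$ to $x_i-t_ix$ for $i\geq2$. If we make this
substitution in the coefficients of our formula, then it expresses that
$$f_1-hf_2\notin(x_2-t_2x,\ldots,x_n-t_nx).$$
Since $k$ is infinite, this holds for some $t_2,\ldots,t_n$ if and only if
$f_1\neq hf_2$.
\end{proof}

\subsection{Failure of transfer}
For the fraction fields we need the following lemma. Formulas of this kind go
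back to J.~Robinson.

\begin{lemma}\label{lemm-cube}
If $f\in\Frac R$ and $1+xf^3$ is a cube in $\Frac R$, then $f\in R$.
\end{lemma}
\begin{proof}
The ring $R'=R[x^{1/3}]$ is regular and local. The element $U=x^{1/3}f$ is the
first coordinate of a point of the genus one curve $V^3=1+U^3$ over $\Frac R'$.
A rational section of a proper morphism over a regular base extends if the
geometric fibers contain no rational curves \cite[\S6]{GLL}. Hence $U$ or $1/U$
lies in $R'$. In the first case $xf^3\in R$, and thus $f\in R$ by unique
factorization. In the second case $f$ has a pole along $x=0$. The order of
$1+xf^3$ along this divisor is then congruent to $1$ modulo $3$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $n=1$, then $A$ and $A'$ are henselian discrete valuation rings with the
same uniformizer and the same residue field, of characteristic zero. By
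\cite{AK,Er}, the inclusion of their valued fraction fields is elementary.

Let $n\geq2$. If $A$ is the ring of algebraic series, take $h=\exp(x)$. If it
is the ring of convergent series, take $h=\sum_{i\geq0}i!\,x^i$. In both cases
$h$ is computable and lies in $A'\smallsetminus A$. Theorem \ref{thm-dioph}
gives a system over $\Z[x_1,\ldots,x_n]$, with one parameter $f$, that is
solvable in $R$ if and only if $f\neq h$. For $f\in A$ it is then solvable in
$A$: by \cite{Ar68,Ar69}, a formal solution of the equations can be
approximated $\m$-adically by solutions in $A$, and a sufficiently good
approximation still satisfies the inequation. For $f=h$ there is no solution in
$R$, and a fortiori none in $A'$. Thus (P) fails.

For the fraction fields, consider the system that expresses the existence of
$f_1,f_2$ with
$$f_2\neq0,\qquad ff_2=f_1,\qquad f_1\neq hf_2,$$
where the last condition is written as in Theorem \ref{thm-dioph}. For each of
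its unknowns $v$, add the condition that $1+xv^3$ is a cube. If $f\in\Frac A$,
then $f\neq h$, because $R\cap\Frac A=A$. Artin approximation and Hensel's
lemma provide a solution in $A$. For $f=h$, Lemma \ref{lemm-cube} shows that
there is no solution in $\Frac R$.
\end{proof}

\end{document}
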